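\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}

\begin{document}

\title{Kinetic roughening in a stirred fluid beyond one loop:
fate of the curve of fixed points in the Kardar-Parisi-Zhang model with a static noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A surface that grows under a time-independent noise in a randomly stirred fluid is described by
the Kardar-Parisi-Zhang equation coupled to the stochastic Navier-Stokes equation. In the one-loop
approximation in $\varepsilon=4-d$, this model is known to have a curve of fixed points with an
infrared attractive segment. We show that the curve is due to a first integral of the one-loop
renormalization group flow, and we calculate the two-loop $\beta$ function of this quantity in
closed form. It vanishes nowhere on the curve, so the whole curve, including its attractive
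segment, disappears at two loops. We also classify the fixed points at marginal values of the
parameters. Exactly one of them is infrared attractive. It persists to all orders, and its dynamic
exponent is exactly the inverse of the exponent of self-avoiding walks. This point requires a
negative noise amplitude; for a positive amplitude, every one-loop trajectory runs away to strong
coupling.
\end{abstract}

\noindent
PACS: 05.10.Cc; 64.60.Ht.

\section*{Introduction}

Deposited films, burning fronts and eroding landscapes develop irregularities on ever larger
scales as they evolve \cite{HZ}. The standard continuum description of such kinetic roughening is
the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}. Two common complications are inhomogeneities
frozen into the substrate and the motion of the surrounding fluid. Together they break the
Galilean symmetry that usually restricts the form of the equation.

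The renormalizable equation for the height $h(t,{\bf x})$ in this situation was obtained by
Antonov, Kakin and Reiter \cite{AKR}:
\begin{equation}
\partial_t h+\alpha_0(v_i\partial_i)h=\kappa_0\partial^2h+\frac{\lambda_0}{2}(\partial h)^2
+\frac{\sigma_0}{2}v^2+\eta,\qquad
\langle\eta({\bf x})\eta({\bf x}')\rangle=\delta^{(d)}({\bf x}-{\bf x}').
\label{KPZ}
\end{equation}
Here $\eta$ is a static Gaussian noise, $\kappa_0$ is the surface tension, $\lambda_0$ measures
lateral growth, and the parameters $\alpha_0$ and $\sigma_0$ are required by renormalization. The
incompressible velocity field obeys the Navier-Stokes equation
\begin{equation}
\partial_tv_i+(v_j\partial_j)v_i=\nu_0\partial^2v_i-\partial_i\wp+f_i .
\label{NS}
\end{equation}
The force $f_i$ is Gaussian and white in time, with the spectrum $D_0P_{ij}({\bf k})$, where
$P_{ij}({\bf k})=\delta_{ij}-k_ik_j/k^2$ \cite{FNS}. The model is logarithmic at
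$\varepsilon=4-d=0$, and its parameters are
\[
g_0=D_0/\nu_0^3,\qquad w_0=\lambda_0/\kappa_0^2,\qquad z_0=\sigma_0\kappa_0^2,\qquad
\alpha_0,\qquad u_0=\kappa_0/\nu_0 .
\]

Earlier renormalization group (RG) studies of this family of models were made in the one-loop
approximation. The fluid at rest was treated in \cite{Static}, and the Kazantsev-Kraichnan
velocity ensemble in \cite{Universe}, where the term $v^2$ was discovered. For the problem
(\ref{KPZ}), (\ref{NS}), Ref.~\cite{AKR} found a curve of fixed points,
\begin{equation}
g^*=8\varepsilon/3,\quad w^{*2}=-2\varepsilon/3,\quad \alpha^{*2}=u^*(u^*+1)/6,\quad
w^*z^*=-\alpha^{*2},\qquad u^*\ne0,-1,
\label{curve}
\end{equation}
which is infrared (IR) attractive for $-3/4<u^*<-1/2$. The marginal values of $u$ and $\alpha$ and
the critical dimensions were left open there. Moreover, a curve of fixed points is a degenerate
object, so a one-loop calculation cannot decide whether it exists. We are not aware of a later
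answer to these questions; related models are surveyed in \cite{Review}.

In this paper, we show that the curve (\ref{curve}) exists at one loop because the quantity
\begin{equation}
\theta=\alpha-wz/\alpha
\label{theta}
\end{equation}
is conserved by the one-loop flow. Our main result is the two-loop flow of $\theta$,
Eq.~(\ref{main}), together with a proof that no point of the curve survives it. We then classify
the marginal fixed points and find the exact critical dimensions at the only attractive one.

We rely on the Cole-Hopf substitution. Its use in the renormalization of the KPZ equation with a
white in-time noise is due to \cite{Lassig,Wiese,JTF}. The link between static noise and polymers
is discussed in \cite{NR}, and the description of polymers by the $n=0$ vector model is due to
\cite{deGennes}. All statements below refer to renormalized perturbation theory with small
$\varepsilon>0$.

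\section*{RG analysis of the problem}

\subsection*{Linear form of the model and exact relations}

The field $\Psi=\exp(\lambda_0h/2\kappa_0)$ obeys the linear equation
\begin{equation}
\partial_t\Psi=\kappa_0\partial^2\Psi-\alpha_0(v_i\partial_i)\Psi+\rho_0v^2\Psi+V\Psi,\qquad
\rho_0=\frac{\lambda_0\sigma_0}{4\kappa_0},
\label{lin}
\end{equation}
where $V=\lambda_0\eta/2\kappa_0$ has the amplitude $C_\eta=\lambda_0^2/4\kappa_0^2$. Its action
functional is
\begin{equation}
S=\Psi'\{-\partial_t+\kappa_0\partial^2-\alpha_0v_i\partial_i+\rho_0v^2\}\Psi
+\frac{C_\eta}{2}\int d{\bf x}\Big(\int dt\,\Psi'\Psi\Big)^2+S_v ,
\label{act}
\end{equation}
with $S_v$ the action for Eq.~(\ref{NS}) and integration implied in the first term. The product
$\Psi'\Psi$ has dimension $d$, the velocity has dimension 1, and there are no closed $\Psi$ loops.
The counterterms allowed by the symmetry $\Psi\to e^b\Psi$, $\Psi'\to e^{-b}\Psi'$ are therefore
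the terms already present in (\ref{act}), and $\Psi'\Psi$, which does not arise in dimensional
regularization. Thus the model (\ref{act}) is multiplicatively renormalizable.

The same bare parameters renormalize the original model. Indeed, $\Psi^n$ is the only operator of
lowest dimension with charge $n$ under this symmetry, so it renormalizes multiplicatively. In each
order of the expansion around $\Psi=1$, its renormalization constant and Green functions are
polynomials in $n$. Differentiation at $n=0$ shows that $\ln\Psi$ is ultraviolet (UV) finite up to
an additive constant, which drops out of Eq.~(\ref{KPZ}). The response field conjugate to
$\ln\Psi$ is $\Psi'\Psi$, which is finite because it is the charge density of the symmetry. Since
minimal subtraction (MS) counterterms are unique, the two models have the same RG functions.

Thus $\ln\Psi=w_0\kappa_0h/2$ is not renormalized, and to all orders
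\begin{equation}
Z_hZ_wZ_\kappa=1 .
\label{Ward}
\end{equation}
At a fixed point with $w^*\neq0$ one has $\gamma_w^*=-\varepsilon/2$. The standard expressions
$\Delta_\omega=2-\gamma_\kappa^*$ and $\Delta_h=d/2-\Delta_\omega+\gamma_h^*$ for the critical
dimensions \cite{Book}, and the fact that $hh'$ is not renormalized, then give
\begin{equation}
\Delta_h=0,\qquad \Delta_{h'}=d
\label{dims}
\end{equation}
exactly. The one-loop counterpart of (\ref{Ward}) can be seen in the constants of
\cite{Static,Universe}.

We absorb the factor $S_d/(2\pi)^d$, where $S_d$ is the area of the unit sphere, into $g$ and
$w^2$, keeping $wz=\lambda\sigma$. It is convenient to use the variables
\begin{equation}
G=\frac g8,\quad X=\frac{3G\alpha^2}{u(1+u)},\quad Y=-\frac{w^2}{4},\quad
y=\frac{wz}{\alpha^2},\quad R=X(1-y),\quad \xi=\frac{u}{1+u},
\label{var}
\end{equation}
so that $\theta=\alpha(1-y)$. A dot denotes $d/d\ell=-\mu\partial_\mu$ at fixed bare parameters.
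Thus $\dot e=-\beta_e$ for any parameter $e$, and the IR limit is $\ell\to\infty$.

\subsection*{Uniform background and the one-loop flow}

The renormalization of $\kappa$, $\alpha$ and $\rho$ can be read off from a tilted surface in a
uniform stream. In the diagrams we omit the subscript 0 and choose units with $\kappa=1$, so that
\begin{equation}
C_\eta=-Y,\qquad \alpha^2C_v=\frac{4X}{3\xi},\qquad \rho\, C_v=\frac{yX}{3\xi},\qquad
\text{where}\quad C_v=\frac{D}{2\nu}.
\label{ampl}
\end{equation}
Put $v=c+\tilde v(t,{\bf x}-ct)$ and $\Psi=e^{p\cdot{\bf x}}\psi$ with constant vectors $c$ and
$p$. By the Galilean invariance of Eq.~(\ref{NS}), the statistics of $\tilde v$ do not depend on
$c$. Equation (\ref{lin}) becomes
\begin{equation}
\partial_t\psi=\Big\{\mathcal H+\partial^2-U\cdot\partial
+\frac\alpha2\,\tilde v\cdot(B-2\partial)+\rho\tilde v^2+V\Big\}\psi ,
\end{equation}
where
\[
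\mathcal H=\kappa p^2-\alpha\,p\cdot c+\rho c^2,\qquad U=\alpha c-2p,\qquad B=y\alpha c-2p .
\]
The drift relative to the substrate is $U$, and the drift relative to the fluid is $W=U-c$. Since
$U-B=\theta c$, these vectors are related by
\begin{equation}
\theta W=(\theta-1)U+B .
\label{rel}
\end{equation}

After the Laplace transformation $\partial_t\to E$, the inverse of the averaged Green function is
$E-\mathcal H-\Sigma$. The self-energy $\Sigma$ depends on $U$, $W$, $B$ and $m^2=E-\mathcal H$,
which serves as the IR regulator. Its time-ordered diagrams consist of a single $\psi$ line with
static lines $C_\eta$ and velocity lines $C_vP(k)/k^2$ attached. An intermediate state with static
momenta $q_i$ and velocity momenta $k_j$ contributes the denominator
\begin{equation}
m^2+\Big(\sum q_i+\sum k_j\Big)^2+\sum\big(k_j^2/u+ik_j\cdot W\big)+\sum iq_i\cdot U .
\label{den}
\end{equation}
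The vertex with one velocity leg, which we call linear, is $\alpha(B-2iK)/2$. By transversality,
$K$ can be the momentum of $\psi$ on either side of it. In particular, a linear vertex at either
end of a diagram equals $\alpha B/2$.

Let $\Sigma_2$ be the part of $\Sigma$ quadratic in $U,W,B$. The quadratic form
\[
\mathcal H'=\mathcal H+\frac{\Sigma_2}{1-\partial_E\Sigma}=\kappa'p^2-\alpha'p\cdot c+\rho'c^2
\]
is UV finite, because the field renormalization cancels in the ratio. Using (\ref{rel}), write
\begin{equation}
4(\mathcal H'-\mathcal H)=aU^2+bB^2+e\,U\cdot B .
\label{abe}
\end{equation}
Then
\begin{equation}
\kappa'=1+a+b+e,\quad \alpha'=\alpha\Big(1+a+yb+\frac{1+y}{2}e\Big),\quad
\rho'=\frac{\alpha^2}{4}\,(y+a+y^2b+ye).
\label{prime}
\end{equation}
The two one-loop diagrams give
\begin{equation}
a=-\frac4d\,C_\eta\int_q\frac{q^2}{Q^3},\qquad
b=\frac{d-1}{d}\,\alpha^2C_v\int_k\frac{1}{k^2A},\qquad e=0,
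\label{one}
\end{equation}
where $Q=m^2+q^2$, $A=m^2+k^2/\xi$ and $\int_k=\int d{\bf k}/(2\pi)^d$. Thus $e$ is of two-loop
order. Substituting (\ref{prime}) into $\theta'=\alpha'-4\kappa'\rho'/\alpha'$, we find through two
loops
\begin{equation}
\theta'=\theta\,\frac{1+a+yb+e-(1-y)ab}{1+a+yb+(1+y)e/2}
=\theta+\frac{\theta^2}{2\alpha}\,(e-2ab).
\label{thetaprime}
\end{equation}
So $\theta$ has no one-loop correction, and its two-loop correction does not involve the two-loop
parts of $a$ and $b$.

The poles of $a$ and $b$ in (\ref{one}) are $Y/\varepsilon$ and $X/\varepsilon$. Hence
$\dot\kappa/\kappa=\gamma_\kappa=X+Y$ and $\dot\alpha/\alpha=Y+yX=\gamma_\kappa-R$. In the static
vertex, the corrections on each $\psi$ line cancel against $1-\partial_E\Sigma$, since a constant
$V$ is a shift of $E$. The two box diagrams contribute $C_\eta^2\int_qQ^{-2}$ each, which gives
$\dot Y=Y(\varepsilon-2Y-2\gamma_\kappa)$. For the fluid,
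$\dot g=g(\varepsilon-3\gamma_\nu)$ exactly, with $\gamma_\nu=g/8$ at one loop \cite{FNS,Book}.
The one-loop flow is therefore
\begin{equation}
\begin{gathered}
\dot G=G(\varepsilon-3G),\qquad \dot Y=Y(\varepsilon-2X-4Y),\qquad
\dot\xi=\xi(1-\xi)(\gamma_\kappa-G),\\
\dot X=X\big[\Lambda+2(\gamma_\kappa-R)\big],\qquad
\dot R=R\big[\Lambda+\gamma_\kappa-R\big],
\end{gathered}
\label{flow}
\end{equation}
with $\Lambda=\varepsilon-3G+(1+\xi)(G-\gamma_\kappa)$. Its first integral is
\begin{equation}
\theta^2=\frac{R^2\,u(1+u)}{3GX}.
\label{first}
\end{equation}

The curve (\ref{curve}) is the family $G=R=\varepsilon/3$, $X=Y=\varepsilon/6$ with arbitrary
$\xi$. On it, $y=-1$ and $\theta=2\alpha$, so its points are labelled by the value of the first
integral. The eigenvalues of the matrix $\Omega_{ij}=\partial_i\beta_j$ are $0$, $\varepsilon$ and
$\varepsilon\omega/6$, where
\begin{equation}
\omega^3-(5+\xi)\omega^2+4\omega+4(1+\xi)=0 .
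\label{cubic}
\end{equation}
By the Routh-Hurwitz criterion, all three roots have positive real parts precisely for
$-3<\xi<-1$, that is, for $-3/4<u<-1/2$. This agrees with \cite{AKR} and checks the present
formulation. Note that $\theta$ is imaginary on this segment, so no one-loop trajectory with real
$\theta$ can reach it.

\subsection*{Two-loop flow of the first integral}

Let $e_{UB}$, $e_{WB}$, $e_{UW}$ and $e_{WW}$ be the coefficients of $U\cdot B$, $W\cdot B$,
$U\cdot W$ and $W^2$ in the two-loop part of $4\Sigma_2$, before (\ref{rel}) is used. The factor
$1-\partial_E\Sigma$ affects only $a$ and $b$ at this order. Equations (\ref{rel}) and
(\ref{thetaprime}) give
\begin{equation}
2\alpha(\theta'-\theta)=\theta^2(e_{UB}-2ab)+\theta(\theta-1)e_{WB}+\theta e_{UW}
+2(\theta-1)e_{WW}.
\label{master}
\end{equation}
Most two-loop diagrams do not contribute to this expression:
\begin{itemize}
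\item Diagrams with static lines only are proportional to $U^2$.
\item Diagrams with linear vertices at both ends are proportional to $B^2$.
\item The tadpole $\langle\tilde v^2\rangle$ vanishes in dimensional regularization.
\item The remaining diagrams with a Navier-Stokes vertex have one linear vertex and one vertex
$\rho$. They contain the Fourier transform of $\langle\tilde v_i(t,{\bf x})\,\tilde v^2(t',0)\rangle$,
which is longitudinal by isotropy and transverse by incompressibility, and hence vanishes.
\end{itemize}
Six diagrams are left.

Three of them contain one static line and one velocity line. The order of their vertices in time is
$vVvV$, $VvVv$ and $VvvV$, and the first two are equal. They contribute to $4\Sigma$ the term
\begin{equation}
\alpha^2C_vC_\eta\int_{k,q}\frac1{k^2}\left[
\frac{2\,B P(k)(B-2iq)}{\tilde A\tilde N\tilde Q}
+\frac{(B-2iq)P(k)(B-2iq)}{\tilde N\tilde Q^2}\right],
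\label{mixed}
\end{equation}
where $\tilde A=A+ik\cdot W$, $\tilde Q=Q+iq\cdot U$, $\tilde N=N+ik\cdot W+iq\cdot U$ and
$N=m^2+(k+q)^2+k^2/u$. We expand (\ref{mixed}) to second order in $U,W,B$ and average over
simultaneous rotations of $k$ and $q$. The term $W\cdot B$ vanishes because $kP(k)q=0$. With the
notation
\[
[\![f]\!]=\frac4d\,\alpha^2C_vC_\eta\int_{k,q}\frac{qP(k)q}{k^2}\,f ,
\]
the other terms are
\begin{align}
e_{UB}-2ab&=\Big[\!\!\Big[\frac{2}{AQ^3}-\frac{1}{AN^2Q}-\frac{1}{ANQ^2}-\frac{2}{NQ^3}
-\frac{1}{N^2Q^2}\Big]\!\!\Big],\label{eUB}\\
e_{UW}&=\Big[\!\!\Big[\frac{2k\cdot q}{N^2Q^3}+\frac{2k\cdot q}{N^3Q^2}\Big]\!\!\Big],\qquad
e^{(1)}_{WW}=\Big[\!\!\Big[\frac{k^2}{N^3Q^2}\Big]\!\!\Big].\label{eUW}
\end{align}
The first term in (\ref{eUB}) is $-2ab$. It cancels the subdivergences of the other four, both for
$q\to\infty$, where $N/Q\to1$, and for $k\to\infty$, where $N/A\to1$. Renormalizability requires
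this cancellation, since $\theta$ has no one-loop counterterm, so it checks the signs and
combinatorial factors. Further, $k\cdot\partial_q$ annihilates $qP(k)q$, and integration by parts
gives
\begin{equation}
e_{UW}+2e^{(1)}_{WW}=-\tfrac12\,[\![\,k\cdot\partial_q(N^{-2}Q^{-2})\,]\!]=0 .
\label{ibp}
\end{equation}

The other three diagrams contain two velocity lines. One has two vertices $\rho$. The remaining
two are equal and have a vertex $\rho$ at one end and two linear vertices. They contribute to
$4\Sigma$ the term
\begin{equation}
C_v^2\int_{k,q}\frac{1}{k^2q^2\,[N_1+i(k+q)\cdot W]}
\left[8\rho^2\,{\rm tr}\,P(k)P(q)
+4\rho\alpha^2\,\frac{BP(q)P(k)(B-2iq)}{A_1+iq\cdot W}\right],
\end{equation}
where $N_1=m^2+(k+q)^2+(k^2+q^2)/u$ and $A_1=m^2+q^2/\xi$. Let $\zeta$ be the cosine of the angle
between $k$ and $q$. Then ${\rm tr}\,P(k)P(q)=d-2+\zeta^2$ and
$kP(q)P(k)q=-(k\cdot q)(1-\zeta^2)$, so that
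\begin{equation}
e_{WB}=\frac{8\rho\alpha^2C_v^2}{d}\int_{k,q}\frac{(k\cdot q)(1-\zeta^2)}{k^2q^2N_1^2A_1},\qquad
e^{(2)}_{WW}=-\frac{8\rho^2C_v^2}{d}\int_{k,q}\frac{(d-2+\zeta^2)(k+q)^2}{k^2q^2N_1^3}.
\label{eWB}
\end{equation}

None of the integrals (\ref{eUB}), (\ref{eUW}), (\ref{eWB}) has a subdivergence. Each is therefore
$m^{-2\varepsilon}/2\varepsilon$ times a coefficient, plus a finite part. We write $\simeq$ for
equality of these coefficients. They are obtained by setting $m=0$, $d=4$ and omitting the
integration $dk/k$ over the overall scale. Put $|q|=e^\chi$, $\tau=\zeta/\cosh\chi$, and
\[
\langle f\rangle=\int_{-\infty}^{\infty}d\chi\;\frac2\pi\int_{-1}^1d\zeta\,\sqrt{1-\zeta^2}\,f .
\]
The required moments are products of two Euler beta integrals:
\begin{equation}
\begin{gathered}
\langle(1-\zeta^2)\tau^{2j}\rangle=\frac{3}{2j(j+1)(j+2)}\quad(j\ge1),\qquad
\Big\langle\frac{(1-\zeta^2)\tau^{2j}}{\cosh^2\chi}\Big\rangle=\frac{3}{(2j+1)(j+1)(j+2)},\\
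\Big\langle\frac{(2+\zeta^2)\tau^{2j}}{\cosh^2\chi}\Big\rangle=\frac{3(2j+3)}{(2j+1)(j+1)(j+2)} .
\end{gathered}
\label{mom}
\end{equation}
Odd powers of $\tau$ average to zero.

In (\ref{eUB}) and (\ref{eUW}) we fix $k^2=\xi$, so that $A=1$ and
$N=2e^\chi\cosh\chi\,(1+\sqrt\xi\,\tau)$. In (\ref{eWB}) we fix $k^2=1$, so that
$N_1=2e^\chi\cosh\chi\,(1+\xi\tau)/\xi$. After symmetrizing in $\chi$ and using (\ref{ampl}), we
obtain
\begin{align*}
e_{UB}-2ab&\simeq-\frac43XY\Big\langle(1-\zeta^2)\Big[2-\frac{3}{2(1+\sqrt\xi\tau)}
-\frac{1}{2(1+\sqrt\xi\tau)^2}\Big]\Big\rangle=2XYF_1,\\
e^{(1)}_{WW}&\simeq-\frac{\xi XY}{6}\Big\langle\frac{1-\zeta^2}
{\cosh^2\chi\,(1+\sqrt\xi\tau)^3}\Big\rangle=-\frac12XYF_2,\\
e_{WB}&\simeq\frac{2\xi yX^2}{9}\Big\langle\frac{(1-\zeta^2)\,\tau}{(1+\xi\tau)^2}\Big\rangle
=-\frac23\,yX^2F_3,\\
e^{(2)}_{WW}&\simeq-\frac{\xi y^2X^2}{18}\Big\langle\frac{(2+\zeta^2)(1+\tau)}
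{\cosh^2\chi\,(1+\xi\tau)^3}\Big\rangle=-\frac16\,y^2X^2F_4 .
\end{align*}
The last step in each line is an expansion in $\tau$ followed by (\ref{mom}). With
$L=-\ln(1-\xi^2)=2\ln(1+u)-\ln(1+2u)$, the resulting functions are
\begin{equation}
\begin{aligned}
F_1&=\sum_{j\ge1}\frac{\xi^j}{j(j+1)}=1-\frac{\ln(1+u)}{u},\qquad
F_2=\sum_{j\ge1}\frac{\xi^j}{j+1}=\frac{\ln(1+u)}{\xi}-1,\\
F_3&=\sum_{j\ge1}\frac{\xi^{2j}}{(j+1)(j+2)}=\frac{\xi^2-1}{\xi^4}L+\frac1{\xi^2}-\frac12,\\
F_4&=\sum_{j\ge0}\frac{(2j+3)[(j+1)\xi-j]}{(j+1)(j+2)}\,\xi^{2j}
=\frac{\xi^2-\xi+2}{\xi^4}L-\frac{2-\xi}{\xi^2}-\frac{2}{1+\xi}.
\end{aligned}
\label{F}
\end{equation}

Since $\theta'$ is finite, the MS counterterm of $\theta$ removes the simple pole in
(\ref{master}), and $\dot\theta$ is the coefficient of $m^{-2\varepsilon}/2\varepsilon$ in
$\theta'-\theta$. Using (\ref{ibp}) and $e_{WW}=e^{(1)}_{WW}+e^{(2)}_{WW}$, we arrive at
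\begin{equation}
\boxed{\;\dot\theta=-\beta_\theta=\frac{X}{6\alpha}
\Big\{3Y\,(2\theta^2F_1+F_2)-(\theta-1)\,yX\,(2\theta F_3+yF_4)\Big\}\;}
\label{main}
\end{equation}
up to three-loop terms.

The right-hand side vanishes in two cases where it must. One is $Y=y=0$, a passive scalar, for
which $\alpha$ is not renormalized. The other is $Y=0$, $\theta=1$. Indeed, for $\theta=1$ all
terms of Eq.~(\ref{KPZ}) except the static noise respect the modified Galilean transformation
\begin{equation}
v\to v(t,{\bf x}-ct)+c,\qquad
h\to h(t,{\bf x}-ct)+\frac{\alpha-1}{\lambda}\Big(c\cdot{\bf x}-\frac{c^2t}{2}\Big).
\label{Gal}
\end{equation}

\subsection*{Disappearance of the curve of fixed points}

On the curve (\ref{curve}) we have $\theta^2=2u(1+u)/3$, and Eq.~(\ref{main}) becomes
\begin{equation}
\dot\theta=\frac{\varepsilon^2\,\Phi}{216\,\alpha}+O(\varepsilon^3),\qquad
\Phi=6\theta^2F_1+3F_2+(\theta-1)(2\theta F_3-F_4).
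\label{Phi}
\end{equation}
A point of the curve can be the leading term of a true fixed point only if $\Phi=0$. This
condition does not depend on the scheme. A change of scheme adds to $\theta$ a term linear in the
couplings, and the one-loop flow of such a term vanishes on the curve.

For $u<0$ the RG functions are defined by analytic continuation from $u>0$. The function $\Phi$ is
singular at $u=-1/2$, and for $u<-1/2$ we allow either boundary value $u\pm i0$. We now prove that
\emph{$\Phi\neq0$ for every real $u\ne0,-1/2,-1$ and for both signs of $\alpha$.} We write
\[
\Phi=\mathcal A-\theta\mathcal B,\qquad
\mathcal A=\theta^2(6F_1+2F_3)+3F_2+F_4,\qquad \mathcal B=2F_3+F_4 .
\]

\emph{(i) $u>0$.} Here $\theta$ is real and $0<\xi<1$. The series (\ref{F}) give $F_1\ge\xi/2$ and
$0<F_3\le F_2$. Since $(j+1)\xi-j\le\xi$, they also give $F_4\le3u/2$. The integral representation
shows that $F_4>0$. For $\theta\le1$ it follows that $\Phi\ge3F_2-F_3/2>0$. For $\theta>1$ we have
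$\theta-1<u$, and
\[
\Phi>3\theta^2\xi-\tfrac32u(\theta-1)>2u^2-\tfrac32u^2>0 .
\]

\emph{(ii) $-1/2<u<0$.} Here $\theta$ is imaginary, $-1<\xi<0$, and $\mathcal A$, $\mathcal B$ are
real. Every term of
\[
\mathcal B=\sum_{j\ge0}\frac{2j+3}{j+2}\,\xi^{2j+1}-\sum_{j\ge1}\frac{2j-1}{j+1}\,\xi^{2j}
\]
is negative, so ${\rm Im}\,\Phi\ne0$.

\emph{(iii) $-1<u<-1/2$.} Put $s=-\xi>1$ and $\theta=i\vartheta$, where
$\vartheta^2=2s/[3(1+s)^2]\le1/6$. The attractive segment is $1<s<3$. Now
$L=-\ln(s^2-1)\pm i\pi$, so that $\mathcal A=\mathcal A_1\pm i\pi\mathcal A_2$ and
$\mathcal B=\mathcal B_1\pm i\pi\mathcal B_2$, with real $\mathcal A_1$, $\mathcal B_1$ and
\[
\mathcal A_2=\frac{s^2+s+2-2\vartheta^2(s^2-1)}{s^4}\ge\frac{2s^2+3s+7}{3s^4},\qquad
\mathcal B_2=\frac{3s+1}{s^3}.
\]
If $\Phi=0$, then $\mathcal A_1=\mp\pi\vartheta\mathcal B_2$ and
$\mathcal B_1=\pm\pi\mathcal A_2/\vartheta$. This requires
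\begin{equation}
\mathcal A_1\mathcal B_1<0,\qquad |\mathcal B_1-\mathcal A_1|\ge2\pi\sqrt{\mathcal A_2\mathcal B_2}.
\label{need}
\end{equation}
On the other hand, $\mathcal B_1-\mathcal A_1=M+2(1+\vartheta^2)\,{\rm Re}\,F_3$, where
\begin{gather*}
M=6\vartheta^2F_1-3F_2=3+\frac{4s}{(1+s)^2}-\frac{4\ln(1+s)}{1+s}-\frac{3\ln(1+s)}{s},\\
{\rm Re}\,F_3=\frac1{s^2}-\frac12-\frac{(s^2-1)\ln(s^2-1)}{s^4}.
\end{gather*}
The last fraction equals $r/[4\cosh^2(r/2)]$ with $r=\ln(s^2-1)$, so its modulus is at most $1/4$.

For $1<s\le3$, the three fractions in $M$ lie in $[3/4,1]$, $[\ln4,4/e]$ and $[\ln4,\ln8]$,
respectively. Hence $0.19<M<1.23$. Also $-23/36\le{\rm Re}\,F_3\le3/4$, and ${\rm Re}\,F_3\le0$ for
$s\ge2$. Both $\mathcal B_2$ and the lower bound for $\mathcal A_2$ decrease with $s$, so
\[
\begin{array}{lll}
|\mathcal B_1-\mathcal A_1|<3,&\quad 2\pi\sqrt{\mathcal A_2\mathcal B_2}>3.8
&\quad\text{for }1<s\le2,\\[3pt]
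|\mathcal B_1-\mathcal A_1|<1.31,&\quad 2\pi\sqrt{\mathcal A_2\mathcal B_2}>1.42
&\quad\text{for }2\le s\le3 .
\end{array}
\]
This contradicts the second condition in (\ref{need}).

For $s>3$ the first condition fails. Indeed,
$\mathcal B_1=-\mathcal B_2\ln(s^2-1)-1/s-1+2/(s-1)<0$. Moreover, $M>4s/(1+s)^2$,
${\rm Re}\,F_3>-3/4$ and ${\rm Re}\,F_4<2/(s-1)-(2+s)/s^2\le4/(3s)$, so that
\[
\mathcal A_1=-M-2\vartheta^2{\rm Re}\,F_3+{\rm Re}\,F_4<-\frac{3s}{(1+s)^2}+\frac{4}{3s}<0 .
\]

\emph{(iv) $u<-1$.} Here $\xi>1$ and $\theta$ is real, with $|\theta|=\sqrt{2\xi/3}/(\xi-1)$. Both
$\ln(1+u)$ and $L$ have the imaginary part $\pm\pi$, so
\[
\pm\frac{{\rm Im}\,\Phi}{\pi}=\frac{4}{\xi-1}+\frac3\xi+2\theta(\theta-1)\frac{\xi^2-1}{\xi^4}
-(\theta-1)\frac{\xi^2-\xi+2}{\xi^4}.
\]
The third term is at least $-1/(2\xi^2)$. The fourth is at least $-2|\theta|/\xi^2$, which exceeds
$-2/(\xi-1)$. The sum is positive, and the proof is complete.

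Thus the curve (\ref{curve}) consists not of fixed points but of points where the flow slows down
from order $\varepsilon$ to order $\varepsilon^2$.

\subsection*{Marginal values of the parameters}

The system (\ref{flow}) is polynomial. On the closed interval $0\le\xi\le1$ it covers the limits
$u\to0,\infty$ and $\alpha\to0,\infty$ in which the effective couplings $X$ and $R$ stay finite.

Fixed points with $G=0$ are unstable, so let $G=\varepsilon/3$. There are three cases. If
$XR\ne0$, then $\gamma_\kappa=R=\varepsilon/3$. If $X\ne0$ and $R=0$, the equations for $X$ and
$\xi$ force $\xi=0$ and $\gamma_\kappa=-\varepsilon/3$. If $X=0$, then $Y$ is $0$ or
$\varepsilon/4$, and hence $\xi$ is $0$ or $1$. The complete list follows, with $X$, $Y$, $R$ and
the eigenvalues in units of $\varepsilon$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
$(X,Y)$ & $(\xi,R)$ & Negative eigenvalue of $\Omega$\\
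\hline
$(0,0)$ & $(0,0)$, $(0,\frac13)$, $(1,0)$, $(1,\frac23)$ & $\partial_Y\beta_Y=-1$\\
$(\frac13,0)$ & (any, $\frac13$) & $\partial_Y\beta_Y=-\frac13$\\
$(-\frac13,0)$, $(-\frac76,\frac56)$, $(0,\frac14)$ & $(0,0)$ & $\partial_R\beta_R=-\frac13$\\
$(0,\frac14)$ & $(1,0)$, $(1,\frac5{12})$ & $\partial_\xi\beta_\xi=-\frac1{12}$\\
$(\frac16,\frac16)$ & (any, $\frac13$) & from Eq.~(\ref{cubic})\\
$(0,\frac14)$ & $(0,\frac13)$ & none\\
\hline
\end{tabular}
\end{center}
Only the last point is IR attractive. In the original variables it is
\begin{equation}
g^*=8\varepsilon/3,\qquad w^{*2}=-\varepsilon,\qquad u^*=0,\qquad(\alpha^2/u)^*=0,\qquad
(wz/u)^*=-1/3 .
\label{new}
\end{equation}
The matrix $\Omega$ is triangular there. Its eigenvalues for $G,Y,R,X,\xi$ are
$\varepsilon$, $\varepsilon$, $\varepsilon/3$, $\varepsilon/12$, $\varepsilon/12$. Advection is
irrelevant at this point, while the term $v^2$ is not. In this respect it is the analog of the
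one-loop point FP6 found in \cite{Universe} for the Kazantsev-Kraichnan ensemble.

The point (\ref{new}) persists to all orders. To see this, put
$v(t,{\bf x})=u^{-1/2}\hat v(t,\sqrt u\,{\bf x})$. Then $\hat v$ obeys Eq.~(\ref{NS}) with unit
viscosity and the coupling $\hat g=gu^{-\varepsilon/2}$, and Eq.~(\ref{lin}) becomes
\begin{equation}
\partial_t\Psi=\big\{\partial^2+V-\hat\alpha\,\hat v(t,\sqrt u\,{\bf x})\cdot\partial
+\hat\rho\,\hat v^2(t,\sqrt u\,{\bf x})\big\}\Psi,\qquad
\hat\alpha=\frac{\alpha}{\sqrt u},\quad\hat\rho=\frac\rho u .
\label{resc}
\end{equation}
We make the subtractions in terms of $\hat g$. This change of scheme affects neither (\ref{flow})
nor (\ref{main}) at their respective orders.

The counterterms of the $\Psi$ sector come from diagrams with one $\Psi$ line, or with two $\Psi$
lines joined by static lines only. Their denominators have the form
$m^2+(\sum q_i+\sqrt u\sum\hat k_j)^2+\sum\hat k_j^2$. For small $u$, these are bounded above and
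below by constant multiples of their values at $u=0$. The RG functions are therefore regular in
$\sqrt u$ and $\hat\alpha$ in every order.

At $u=\hat\alpha=0$, the velocity enters these diagrams only through the factor
$\exp\{\hat\rho\int dt\,\hat v^2(t,0)\}$, which depends neither on $V$ nor on the momentum of
$\Psi$. It renormalizes $\hat\rho$ and the field, but not $\kappa$ or $Y$, and it does not generate
$\hat\alpha$. The boundary $u=\hat\alpha=0$ is thus invariant. Since the point (\ref{new}) is
nondegenerate, higher orders only shift it within this boundary.

On the boundary, $Z_\kappa$ and $Z_Y$ are those of the equation $\partial_t\Psi=(\partial^2+V)\Psi$.
After the Laplace transformation, its diagrams coincide with those of the $O(n)$ model $\phi^4$ at
$n=0$. The variable $E$ is the squared mass, and $Y>0$ is the repulsive sign of the coupling. This
model describes self-avoiding walks \cite{deGennes}, so that exactly
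\begin{equation}
\Delta_\omega=2-\gamma_\kappa^*=\frac{1}{\nu_{\rm saw}}
=2-\frac\varepsilon4-\frac{11\varepsilon^2}{128}+O(\varepsilon^3),
\label{saw}
\end{equation}
where we used the known expansion of the exponent $\nu_{\rm saw}$ \cite{Book}. The dimensions of
$h$ and $h'$ are given by (\ref{dims}).

The fluid keeps its own exact dynamic exponent $2-\varepsilon/3=(d+2)/3$. The ratio $u$ therefore
flows to zero as long as $\nu_{\rm saw}<3/(d+2)$, and this bound happens to be the Flory value. If
the result is extrapolated to finite $\varepsilon$, the inequality holds for $d=3$, where
$\nu_{\rm saw}\approx0.5876$ \cite{Clisby}. It becomes an equality for $d=2$, where
$\nu_{\rm saw}=3/4$ \cite{Nienhuis}.

The two equal eigenvalues $\varepsilon/12$ reflect the first integral: at one loop, the point
(\ref{new}) is approached with an arbitrary value of $\theta$. Equation (\ref{main}) removes this
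freedom. Substitute $X/\alpha=3G\alpha/[u(1+u)]$, $yX=X-R$ and $\alpha y=\alpha-\theta$, and let
$u,\alpha\to0$. Since $F_4=3u/2+O(u^2)$ and the other $F_i$ are $O(u)$, we obtain
$\dot\theta=-\frac34GR\,\theta(\theta-1)$, that is,
\begin{equation}
\frac{d}{d\ell}\,\frac1\theta=\frac{\varepsilon^2}{12}\Big(1-\frac1\theta\Big).
\label{restore}
\end{equation}
To this accuracy, the flow selects the Galilean value $\theta=1$ of Eq.~(\ref{Gal}), although the
static noise remains relevant.

One caution is needed. The dimension (\ref{saw}) governs the averaged Green function of $\Psi$,
which is regular at $u=0$. Correlation functions of the height are not regular there. The
lowest-order contribution of the term $v^2$ to the equal-time correlator of $\ln\Psi$ at momentum
$K$ is
\[
\frac{2\rho^2C_v^2}{K^2}\int_k\frac{{\rm tr}\,P(k)P(k')}{k^2k'^2\,[K^2+(k^2+k'^2)/u]},
\qquad k'=K-k,
\]
and it grows as $(X-R)^2/u$ for $u\to0$. Thus $u$ is a dangerous irrelevant variable, and
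$\Delta_h=0$ does not by itself fix the roughness exponent at the point (\ref{new}).

Finally, consider the physical region, where $g,u,w^2>0$ and $\alpha$, $z$ are real. There
\emph{no trajectory of (\ref{flow}) stays bounded.} The conditions $Y<0$ and $X\ge0$ are preserved
by the flow, and $G\to\varepsilon/3$. If $X=0$, the equation for $Y$ blows up. Otherwise, suppose
that $X$, $Y$ and $R$ are bounded for all $\ell\geq0$. Since
\[
\frac{d}{d\ell}\ln(u^2|Y|)=\varepsilon-2G+2|Y|>\varepsilon-2G\to\varepsilon/3,
\]
we have $u\to\infty$ and $\xi\to1$. The first integral (\ref{first}) then forces $R\to0$. Hence
$\dot X/X\to2\varepsilon/3$, which contradicts the boundedness of $X$.

\section*{Conclusion}

We extended the RG analysis of the KPZ equation with a static noise in a Navier-Stokes fluid beyond
the one-loop approximation. The curve of fixed points found in \cite{AKR} comes from the one-loop
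first integral (\ref{theta}). The two-loop flow of this quantity is given by (\ref{main}) and
(\ref{F}), and it does not vanish at any point of the curve with real $u$. In particular, the IR
attractive segment does not describe an asymptotic scaling regime.

In the range $0\le u\le\infty$ there is a single IR attractive fixed point, (\ref{new}). It
persists to all orders, with $\Delta_h=0$, $\Delta_{h'}=d$ and $\Delta_\omega=1/\nu_{\rm saw}$.
Like the nontrivial point for the fluid at rest \cite{Static}, it has $w^{*2}<0$. For a real noise,
stirring cannot keep the one-loop flow at weak coupling.

We did not study complex values of $u$ or the singular points $u=-1/2$ and $u=-1$. The height
correlations at the point (\ref{new}) require a resummation in $R^2/u$, and the strong-coupling
regime reached for a real noise requires non-perturbative methods. Both problems remain open.

\end{document}
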